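# The continuous diameter and mean distance of planar graphs in truly subquadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the largest distance and the average distance between points of a weighted planar graph, where points may lie anywhere on the edges, in randomized time $\tilde O(n^{9/5})$. Both values are exact. The best previous worst-case bound for either problem was $O(n^2)$.

## 1. Introduction

Let $G$ be a connected undirected graph with $n$ edges of nonnegative real length and total length $L>0$. Regard each edge as a segment, and let $d(p,q)$ be the shortest-path distance between points $p,q$. The *continuous diameter* and the *mean distance* are
$$\operatorname{diam}(G)=\max_{p,q}d(p,q),\qquad \operatorname{mean}(G)=L^{-2}\iint d(p,q)\,dp\,dq .$$

**Previous results.** For planar graphs, both quantities can be computed in $O(n^2)$ time by examining all pairs of edges [3, 4, 5]. Cabello, Garijo, Kalb, Klute, Parada and Silveira [2] obtained near-linear time for bounded treewidth. They also obtained $O(nF\log n)$ time for planar graphs with $F$ faces, which gives no improvement when $F=\Theta(n)$.

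The *vertex* diameter of a planar graph can be computed in subquadratic time. The successive bounds are $\tilde O(n^{11/6})$ [6], $\tilde O(n^{5/3})$ [7] and $\tilde O(n^{3/2})$ [8], where $\tilde O$ hides polylogarithmic factors. The authors of [2] leave the continuous problem open, remarking that "the current technology for planar graphs does not seem ready for this." We settle it for both quantities.

**Theorem 1.** For every constant $c$ there is a randomized real-RAM algorithm with the following guarantee. Given a planar graph $G$ as above, it runs in $\tilde O(n^{9/5})$ time. With probability at least $1-n^{-c}$ it returns $\operatorname{diam}(G)$, a pair of points attaining it, and $\operatorname{mean}(G)$.

**Approach.** We start from an idea of De Carufel, Grimm, Maheshwari and Smid [1], who studied shortcuts for paths and cycles. Two edges determine two competing closed walks, their *bowtie* and *hourglass*, and farthest pairs slide antipodally along such walks. They split cases by how the connections interleave, then slide a configuration monotonically so that only linearly many combinations of edges occur.

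Our proof also has a case split and a monotone sweep. We work with Voronoi diagrams in a piece of $G$ with $r$ vertices and $k=O(\sqrt r)$ boundary vertices. The two endpoints of an edge $e$ induce two diagrams on the piece. Their overlay can have $\Theta(k^2)$ regions, like the rows and columns of a grid, so examining all of it saves nothing.

We examine only $\tilde O(k)$ regions, and prove that every pair of edges $e,f$ is found either from $e$ or from $f$. If the bowtie or the hourglass meets itself, the meeting point tells us which side finds the pair. Otherwise the two walks form a subdivision of $K_4$. Its lightest face then selects the side, and a monotone sweep finds the pair.

## 2. Preliminaries

### 2.1 Normalization

Fix a plane embedding. Subdivide every edge into three equal parts, so that the graph is simple and every edge is a shortest path. Expand vertices into paths of zero-length edges until all degrees are at most 3. Call the resulting edges *real*. Triangulate with dummy edges longer than $L$; these lie on no shortest path. The graph still has size $O(n)$.

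A *dart* is an oriented edge. Write $P(u,v)$ for the shortest path from $u$ to $v$, and $T_u$ for the shortest-path tree of $u$. For real darts $e=a_0a_1$ and $f=b_0b_1$, put
$$P_{ij}=P(a_i,b_j),\qquad d_{ij}=d(a_i,b_j).$$

Add $\varepsilon\rho_1+\varepsilon^2\rho_2$ to each edge length. Here $\varepsilon$ is a symbolic positive infinitesimal, and all the $\rho$'s are independent and uniform in $\{1,\dots,n^C\}$ for a large constant $C$. With high probability:

* **(U)** Shortest paths are unique.
* **(N)** If one of the four paths $P_{ij}$ has an edge that lies on none of the other three, then $d_{00}+d_{11}\ne d_{01}+d_{10}$.

The isolation lemma [11] gives (U) from $\rho_1$ alone. The paths are then fixed, so (N) fails for a given pair with probability at most $n^{-C}$ over $\rho_2$. We assume (U) and (N) throughout. Comparisons use perturbed lengths, and output values are evaluated at $\varepsilon=0$.

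### 2.2 Two edges

For distinct real edges let
$$D(e,f)=\max_{p\in e,\,q\in f}d(p,q),\qquad \Phi(e,f)=\int_e\int_f d(p,q)\,dq\,dp .$$
The next lemma is known [2, 5]. The segment in its proof is the analogue of the "unaffected region" of sliding antipodal pairs in [1].

**Lemma 2.** Let $\alpha=|e|$ and $\beta=|f|$, and suppose $d_{00}+d_{11}\le d_{01}+d_{10}$. Then $D(e,f)=(\alpha+\beta+d_{00}+d_{11})/2$, and $\Phi(e,f)$ is a fixed cubic polynomial in $\alpha,\beta$ and the $d_{ij}$. The other case follows by exchanging $b_0$ and $b_1$.

*Proof.* Let $p$ be at distance $x$ from $a_0$ along $e$, and $q$ at distance $y$ from $b_0$ along $f$. Then $d(p,q)$ is the minimum of
$$\begin{aligned}g_{00}&=d_{00}+x+y,& g_{11}&=d_{11}+\alpha+\beta-x-y,\\ g_{01}&=d_{01}+x+\beta-y,& g_{10}&=d_{10}+\alpha-x+y.\end{aligned}$$
Put
$$x_0=\tfrac{\alpha+d_{11}-d_{01}}2,\quad x_1=\tfrac{\alpha+d_{10}-d_{00}}2,\quad y_0=\tfrac{\beta+d_{01}-d_{00}}2,\quad y_1=\tfrac{\beta+d_{11}-d_{10}}2 .$$
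The hypothesis and the triangle inequality give $0\le x_0\le x_1\le\alpha$ and $0\le y_1\le y_0\le\beta$.

The minimum is $g_{01}$ on $[0,x_0]\times[y_0,\beta]$ and $g_{10}$ on $[x_1,\alpha]\times[0,y_1]$. The segment from $(x_0,y_0)$ to $(x_1,y_1)$ splits the remainder into two polygons, on which the minimum is $g_{00}$ and $g_{11}$ respectively. All polygon vertices are linear in the parameters, so the integral is a cubic polynomial. Finally, $g_{00}+g_{11}$ is constant, and $d=g_{00}=g_{11}$ on the segment. This gives $D$. ∎

Two points of one edge are no farther apart than its endpoints, one of which lies on another real edge. Hence
$$\operatorname{diam}(G)=\max_{e\ne f}D(e,f),\qquad L^2\operatorname{mean}(G)=\sum_e\frac{|e|^3}{3}+\sum_{e\ne f}\Phi(e,f),\tag{1}$$
where $e,f$ range over real edges and pairs are ordered.

We evaluate many pairs at once by range searching, as in [2, 12].

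**Lemma 3.** Let $X,Y$ be sets of records, each holding a real dart and $O(1)$ numbers. Call a pair in $X\times Y$ *compatible* if it satisfies $O(1)$ prescribed comparisons, each between a number of the first record and a number of the second. Suppose that, for compatible pairs, the two edges are distinct and each $d_{ij}$ is the sum of a prescribed number from each record. Then $\max D$ and $\sum\Phi$ over compatible pairs, and a maximizing pair, can be computed in $\tilde O(|X|+|Y|)$ time.

*Proof.* The case distinction of Lemma 2 is one more comparison of the same form. In either case, $D$ is a sum of one term from each record, and $\Phi$ is a sum of $O(1)$ products of one term from each record. Store $Y$ in range trees of constant dimension supporting maxima and sums, and query them with each record of $X$. ∎

### 2.3 Cited tools

We take $r=\lceil n^{2/5}\rceil$.

**(A) Divisions [9].** In linear time, the edges of a plane triangulation can be covered by $O(n/r)$ connected subgraphs, called *pieces*, with the following properties. Each piece $R$ has $O(r)$ vertices. The set $\partial R$ of its vertices shared with other pieces has size at most $k=O(\sqrt r)$ and lies on $O(1)$ faces of $R$.

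Vertices of $\partial R$ are *boundary* vertices, and the other vertices of $R$ are *interior* to $R$. Since the triangulation is 2-connected, $|\partial R|\ge2$. Assign to each edge $e$ one piece $R(e)$ containing it, its *home*.

**(B) Distance oracle [10].** After $\tilde O(n^{4/3})$ preprocessing, any distance between vertices of a weighted undirected planar graph can be found in $\tilde O(1)$ time.

**(C) Voronoi diagrams [7, Theorem 1.1 and Section 1.2].** Give the darts of $R$ nonnegative lengths, and let $\delta_s(v)$ be the resulting directed distance in $R$ from $s$ to $v$. Let $Q\subseteq\partial R$ be a set of *sites* with weights $\omega$. Say that $s$ *beats* $s'$ at $v$ if
$$\omega(s)+\delta_s(v)<\omega(s')+\delta_{s'}(v).$$
We exclude ties by adding distinct multiples of $\varepsilon^4$ to the weights. The *cell* of $s$ is the set of vertices where $s$ beats all other sites. The *bisector* of two sites is the cut between the cells of their two-site diagram. It is a simple dual cycle.

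After $\tilde O(rk^2)$ preprocessing of $R$, the diagram of any $(Q,\omega)$ can be built in $\tilde O(|Q|)$ time. It partitions the edges between different cells into $O(|Q|)$ *Voronoi edges*, each a contiguous segment of one bisector. Bisectors are stored in search trees, which give $\tilde O(1)$ access to their edges by rank.

### 2.4 Tours

A *corner* is an angle between consecutive edges at a vertex. The *items* at $v$ are its corners and the darts with tail $v$. Walking around a tree in a plane graph lists the items at its vertices in a cyclic order, its *tour*. Equivalently, a depth-first search lists the items at each vertex in rotation order, starting just after the parent edge, and descends immediately after listing a dart to a child.

Two sets *interleave* if they contain elements $x,x'$ and $y,y'$ in the cyclic order $x,y,x',y'$. The following standard facts follow by contracting the trees involved.

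* **(T1)** The tour of a subtree is the restriction of the tour of the tree. The items of two vertex-disjoint subtrees do not interleave.
* **(T2)** In the tour of a spanning tree, the two darts of a non-tree edge separate the corners and non-tree darts on one side of its fundamental cycle from those on the other. In particular, non-tree edges do not interleave.
* **(T3)** Let $T,T',T''$ be vertex-disjoint trees. The edges between $T$ and $T'$ occur in the same cyclic order, up to reversal, in both tours. In the tour of $T$, darts into $T'$ do not interleave with darts into $T''$.

We also use a merging routine.

* **(M)** Suppose $m$ cyclically sorted sequences do not interleave, and access by rank and comparisons take $\tilde O(1)$ time. Then their merged order consists of $O(m)$ runs, each a contiguous part of one sequence, and the runs can be found in $\tilde O(m)$ time.

The count is the usual bound for sequences without the pattern $xyxy$. To find the runs, split each sequence at its wrap-around point and keep the first unprocessed elements in a heap. Repeatedly advance the smallest sequence past the second-smallest element by binary search.

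For every boundary vertex $s$, compute $T_s$ and its tour. For every vertex $v$, record the first edge of $P(s,v)$, its first boundary vertex after $s$ (if any), and its last boundary vertex. These tables take $\tilde O(n^2/\sqrt r)$ time.

**Lemma 4.** After $\tilde O(n/\sqrt r+r)$ further time per vertex $a$, items can be compared in the tour of $T_a$ in $\tilde O(1)$ time. Each item must be given with the last boundary vertex, if any, on the path from $a$ to it.

*Proof.* Delete from $T_a$ the parent edge of each boundary vertex, and call the components *blocks*. A block rooted at a boundary vertex $s$ is a subtree of $T_s$, so (T1) lets us compare its items using the stored tour. If $a$ is interior to a piece, its block lies in that piece, and we compute the block explicitly using (B).

The tables give the parent edge and parent block of every block. Build the tree of blocks, with jump pointers. To compare two items, climb to their lowest common ancestor block. Replace each item lying below that block by the dart through which it is reached, and compare within the block. ∎

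## 3. Arcs, sectors and boxes

In every piece $R$, apply (C) after adding 1 to the length of each dart whose head is in $\partial R$. Let $L_s$ be a shortest-path tree of $s$ in $R$ for these lengths.

If $s'$ beats $s$ at $v$, it does so at every descendant of $v$ in $L_s$. So the cell of $s$ is closed under taking ancestors in $L_s$. By (T3), the edges of a bisector occur in tour order in the trees of both its sites.

Let $a$ be a vertex not interior to $R$. For $v\in R$, let $\sigma_a(v)$ be the last vertex of $\partial R$ on $P(a,v)$. All later vertices of that path are interior to $R$. By (U) and the choice of lengths,
$$d(a,s)+\delta_s(v)\ge d(a,v),\quad\text{with equality exactly when } s=\sigma_a(v).\tag{2}$$
Let $V_a$ be the diagram with sites $\partial R$ and weights $d(a,s)$. By (2), $v$ lies in the cell of $\sigma_a(v)$. The cell of $s$ spans the same subtree in $L_s$ as in $T_a$.

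Every diagram we use has at least two sites, each in its own cell. An *exit dart* of $s$ is a dart of $R$ whose tail is in the cell of $s$ and whose head is not.

At a site $s$, the darts of different Voronoi edges do not interleave. For different neighbouring sites this is (T3). For the same neighbour, they are disjoint segments of one bisector. So by (M), in $\tilde O(|Q|)$ time we can cut the Voronoi edges into $O(|Q|)$ **arcs**, each occupying an interval of consecutive exit darts at both of its sites.

For an arc $I$ with site $s$, the **sector** $(I,s)$ is the interval of the tour of $L_s$ from the first dart of $I$ to just before the first dart of the next arc at $s$. The sectors at $s$ partition its tour. For sites on one face, the following observation appears in [8], building on [7].

**Lemma 5.** Let $I$ have sites $s,s'$, and let the dart $uv$ lie in the sector $(I,s)$. Then $u$ is in the cell of $s$ if and only if $s$ beats $s'$ at $u$. In that case $v$ is in the cell of whichever of $s,s'$ beats the other at $v$, and it is in the cell of $s'$ exactly when $uv\in I$.

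*Proof.* Suppose $u$ is outside the cell of $s$. The path from $s$ to $u$ in $L_s$ leaves the cell through an exit dart $g$. The subtree below $g$ follows $g$ immediately in the tour and lies outside the cell. Thus $g$ is the last exit dart before $uv$, so $g\in I$. Hence $s'$ beats $s$ at the head of $g$, and therefore at $u$. The converse is immediate. The remaining claims hold because the exit darts in the sector are exactly those of $I$. ∎

Now let $e=a_0a_1$ and $f=b_0b_1$ be real darts with different homes. Let $s_{ij}$ be the last vertex of $\partial R(f)$ on $P_{ij}$, and $t_{ij}$ the first vertex of $\partial R(e)$ on it. Write $\sigma=(s_{ij})$ and $\tau=(t_{ij})$. Exchanging $e$ and $f$ exchanges and transposes these two matrices. By (2),
$$d_{ij}=d(a_i,s_{ij})+\delta_{s_{ij}}(b_j).\tag{3}$$
Also, $t_{ij}$ is the first boundary vertex of $P(a_i,s_{ij})$. So $\tau$ can be read from the tables given only $e$ and $\sigma$.

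Fix $e$ and a piece $R\ne R(e)$. A **box** of $(e,R)$ is specified by choosing, for each $i\in\{0,1\}$:

* a sector $(I,s)$ of $V_{a_i}$;
* whether to test $f$ or its reverse;
* one of the two sites of $I$.

The box consists of the real darts $f$ with home $R$ such that, for both $i$, the tested dart lies in the sector, has its tail in the cell of $s$, and has its head in the cell of the chosen site. Both $\sigma$ and $\tau$ are constant on a box.

The *frame* of a box consists of its four sites, in order, and the binary choices. Each piece has $O(k^4)$ frames. Lemma 5 gives:

* **(Box)** Membership of $f$ in a box is a conjunction of $O(1)$ comparisons. Each compares a threshold stored with the box to a number determined by $f$ and the frame.

These numbers are tour positions and differences $\delta_s(b_j)-\delta_{s'}(b_j)$. Cyclic intervals are split into ordinary intervals, which splits a box into at most four parts.

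Call the pair $(e,f)$

* *merged at $f$* if $s_{00}=s_{10}$ or $s_{01}=s_{11}$;
* *merged at $e$* if $t_{00}=t_{01}$ or $t_{10}=t_{11}$;
* *free* if it is neither.

These properties are constant on a box.

**Lemma 6.** In $\tilde O(k)$ time we can find $O(k)$ disjoint boxes of $(e,R)$ whose union is exactly the set of real darts $f$ with home $R$ for which $(e,f)$ is merged at $f$.

*Proof.* For each site $s$, overlay the two partitions of the tour of $L_s$ into sectors of $V_{a_0}$ and of $V_{a_1}$. There are $O(k)$ overlapping pairs of sectors in total. A dart $f$ with $s_{00}=s_{10}=s$ lies in exactly one such pair at $s$, and hence in exactly one of the corresponding boxes. Repeat with the reverse of $f$ to handle $s_{01}=s_{11}$, this time discarding boxes with $s_{00}=s_{10}$. ∎

**Lemma 7.** If $(e,f)$ is free, then $s_{ij}$ lies on neither $P_{1-i,j}$ nor $P_{i,1-j}$. In particular $s_{i0}\ne s_{i1}$, so $f$ belongs to an arc of $V_{a_0}$ and to an arc of $V_{a_1}$.

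*Proof.* If $s_{ij}\in P_{1-i,j}$, then this path and $P_{ij}$ share their suffix from $s_{ij}$, so $s_{0j}=s_{1j}$. If $s_{ij}\in P_{i,1-j}$, then this path and $P_{ij}$ share their prefix up to $s_{ij}$, so $t_{i0}=t_{i1}$. ∎

## 4. Finding the free pairs

**Proposition 8.** For each real edge $e=a_0a_1$ and piece $R\ne R(e)$, we can compute in $\tilde O(k)$ time a list $\Lambda(e,R)$ of $\tilde O(k)$ pairs $(I,J)$, with $I$ an arc of $V_{a_0}$ and $J$ an arc of $V_{a_1}$, such that the following holds with high probability. For every free pair $e,f$, at least one of these is true:

* $f\in I\cap J$ for some $(I,J)\in\Lambda(e,R(f))$;
* $e\in I\cap J$ for some $(I,J)\in\Lambda(f,R(e))$.

The list is the union of the outputs of the procedures in Sections 4.2 and 4.3, run for both orientations of $e$. Define
$$\Delta(v)=d(a_0,v)-d(a_1,v).$$
As a source slides along $e$, this value determines when its route to $v$ switches from $a_0$ to $a_1$. It can be evaluated by (B). The triangle inequality gives:

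* **(Mon)** $\Delta$ is nondecreasing along shortest paths from $a_0$ and nonincreasing along shortest paths from $a_1$.

Note that $\Delta(b_1)-\Delta(b_0)=d_{01}+d_{10}-d_{00}-d_{11}$ is the difference in length between the bowtie and the hourglass of $e$ and $f$.

### 4.1 Pairing arcs across a threshold

The colouring below is borrowed from multiple-source shortest paths [13].

**Lemma 9.** Let $\mathcal I$ and $\mathcal J$ be sets of arcs of $V_{a_0}$ and $V_{a_1}$, with $m$ arcs in total, and let $\theta$ be a number. In $\tilde O(m)$ time we can list $O(m)$ pairs that include every $(I,J)\in\mathcal I\times\mathcal J$ having a common edge $b_0b_1$ with $\Delta(b_0)<\theta<\Delta(b_1)$.

*Proof.* Call a site $s$ of an arc in $\mathcal I$ *red* if $\Delta(s)<\theta$, and give it weight $d(a_0,s)$. Call a site $s$ of an arc in $\mathcal J$ *blue* if $\Delta(s)>\theta$, and give it weight $d(a_1,s)+\theta$. If a colour is missing, output nothing. Otherwise build the diagram $V$ of these $O(m)$ sites alone, and its arcs.

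Suppose $\Delta(v)<\theta$ and $\sigma_{a_0}(v)$ is red. By (2), this site offers the value $d(a_0,v)$ at $v$, and other red sites offer more. Blue sites offer at least $d(a_1,v)+\theta>d(a_0,v)$. So $v$ lies in the cell of $\sigma_{a_0}(v)$ in $V$. The symmetric statement holds for blue sites. In particular, each site is in its own cell.

Consider an edge $b_0b_1\in I\cap J$ as in the statement. By (Mon), $s=\sigma_{a_0}(b_0)$ is red and $s'=\sigma_{a_1}(b_1)$ is blue. Hence the edge lies on an arc of $V$ between $s$ and $s'$. Moreover, $b_0b_1$ lies in the sector $(I,s)$, and $b_1b_0$ lies in the sector $(J,s')$.

Cut every red–blue arc of $V$ wherever its darts at the red site pass an endpoint of a sector of an arc in $\mathcal I$. Do the same at the blue site for $\mathcal J$. At any site, the arcs of $V$ occupy disjoint intervals of the tour. So each endpoint causes at most one cut, which is found by binary search.

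There are $O(m)$ resulting parts. Each lies in at most one sector from $\mathcal I$ at its red site and at most one from $\mathcal J$ at its blue site. Output the corresponding pair of arcs whenever both exist. ∎

An *entry* is an arc together with a number, its *key*. An arc may occur in several entries.

**Lemma 10.** Given $m$ entries, in $\tilde O(m)$ time we can list $\tilde O(m)$ pairs with the following guarantee. Suppose arcs $I$ of $V_{a_0}$ and $J$ of $V_{a_1}$ share an edge $b_0b_1$ with $\Delta(b_0)<\Delta(b_1)$. If there are entries $(I,\kappa)$ and $(J,\lambda)$ with
$$\Delta(b_0)\le\lambda\le\kappa\le\Delta(b_1),$$
then $(I,J)$ is listed.

*Proof.* Sort the entries by key, placing those of $V_{a_1}$ first in case of ties. Halve the list, and let $\theta$ be the largest key in the left half. Apply Lemma 9 to the $V_{a_0}$-arcs in the right half and the $V_{a_1}$-arcs in the left half, with both thresholds $\theta\pm\varepsilon^3$. Recurse on the two halves.

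The entry $(J,\lambda)$ precedes $(I,\kappa)$. At the step that separates them, $\lambda\le\theta\le\kappa$. So one of the two thresholds lies strictly between $\Delta(b_0)$ and $\Delta(b_1)$. ∎

### 4.2 When opposite paths meet

**Procedure.** Enter every arc of $V_{a_0}$ and $V_{a_1}$ twice, with keys $\Delta(s)$ for its two sites $s$. Apply Lemma 10.

**Lemma 11.** This procedure finds, from at least one side, every free pair for which $P_{01}$ meets $P_{10}$ or $P_{00}$ meets $P_{11}$.

*Proof.* After renaming $b_0,b_1$, let $v\in P_{01}\cap P_{10}$. The vertex $v$ is not interior to both homes. Exchanging $e$ and $f$ if necessary, assume it is not interior to $R(f)$. Then $v$ occurs no later than $s_{01}$ on $P_{01}$, and no later than $s_{10}$ on $P_{10}$. By (Mon),
$$\Delta(b_0)\le\Delta(s_{10})\le\Delta(v)\le\Delta(s_{01})\le\Delta(b_1).$$
The first inequality is strict. Otherwise
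$$d(a_0,b_0)=\Delta(s_{10})+d(a_1,s_{10})+d(s_{10},b_0)=d(a_0,s_{10})+d(s_{10},b_0),$$
so $s_{10}\in P_{00}$, contrary to Lemma 7. Hence Lemma 10 applies to the two arcs containing $f$, with $\kappa=\Delta(s_{01})$ and $\lambda=\Delta(s_{10})$. ∎

### 4.3 The sweep

*Mark* each corner that is next to a real edge at a vertex of $\partial R(e)\cup\partial R$. Every vertex has at most three real edges, so there are $O(k)$ marked corners. The marked set depends symmetrically on the two pieces.

A *trial* consists of a face $\varphi$ incident with $e$ and a set $Z$ of marked corners. For both choices of $\varphi$ and each $j=1,\dots,O(\log n)$, run $\Theta(\log n)$ independent trials in which each marked corner joins $Z$ independently with probability $2^{-j}$. This use of sampling is in the style of Clarkson and Shor [14]. We now describe one trial.

For $i\in\{0,1\}$, let $<_i$ be the linear order obtained from the tour of $T_{a_i}$ by starting at the corner of $\varphi$ at $a_i$ and moving away from $e$. Put $h_0=\Delta$ and $h_1=-\Delta$. An item has the $h_i$-value of its vertex. For an undirected edge $g$, let $h_i(g)$ be the larger of the values at its endpoints.

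**Lemma 12.** Let $g\notin T_{a_i}$ be an edge. If a corner or non-tree dart $w$ lies between the two darts of $g$ in $<_i$, then $h_i(w)\le h_i(g)$.

*Proof.* By (T2), $w$ is on the side of the fundamental cycle of $g$ that does not contain $\varphi$. Since $a_{1-i}$ is incident with $\varphi$, the shortest path from $a_{1-i}$ to the vertex of $w$ meets the cycle at some vertex $v$. This vertex lies on a shortest path from $a_i$ to an endpoint of $g$. Now (Mon) gives $h_i(w)\le h_i(v)\le h_i(g)$. ∎

**Strands.** Consider all exit darts of $V_{a_i}$ together with the corners of $Z$, ordered by $<_i$. Each arc contributes two cyclically sorted sequences of darts, one per site. These sequences do not interleave: at one site this follows from the definition of arcs, and at different sites from (T1).

Using (M) and Lemma 4, cut the arcs so that the darts of each part form two contiguous runs in this list, one per site. Also cut out and discard all edges of $T_{a_i}$. At most $k$ such edges lie on arcs, because each is the parent edge of a vertex of $\partial R$.

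This gives $O(k)$ *strands* in $\tilde O(k)$ time. The earlier run of a strand is its *opening*. A strand is *active* if a corner of $Z$ lies between its two runs.

By (T2), the intervals spanned by the edges of a strand are nested. By Lemma 12, $h_i$ is therefore monotone along the strand. Its minimum $\operatorname{lo}(S)$ and maximum $\operatorname{hi}(S)$ on a strand $S$ can thus be read from the two end edges.

**Windows.** The *window* of an active strand $S$ of $V_{a_i}$ is the closed, possibly empty, interval
$$W(S)=\bigl\{\theta\in[\operatorname{lo}(S),\operatorname{hi}(S)]:\ \theta\le h_i(z)\text{ for every } z\in Z\text{ before the opening of }S\bigr\}.$$
All windows are computed by one scan with a running minimum. The next lemma says that they move monotonically.

**Lemma 13.** If $S,S'$ are active strands of $V_{a_i}$ and $S$ opens first, then every point of $W(S')$ is at most $\operatorname{lo}(S)$.

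*Proof.* Let $z$ be the first corner of $Z$ after the opening of $S$. It lies between the runs of $S$, so $h_i(z)\le\operatorname{lo}(S)$ by Lemma 12. If $z$ precedes the opening of $S'$, we are done.

Otherwise $z$ is also the first corner of $Z$ after the opening of $S'$, so it lies between the runs of $S'$ too. By (T2), every edge of $S'$ is then nested inside every edge of $S$. Lemma 12 gives $\operatorname{hi}(S')\le\operatorname{lo}(S)$. ∎

**Output of a trial.** Let $S_0$ and $S_1$ range over the active strands of $V_{a_0}$ and $V_{a_1}$. The *critical values* are the endpoints of the intervals $W(S_0)$ and $-W(S_1)$, together with the numbers $-\operatorname{lo}(S_1)$.

1. Whenever the interiors of $W(S_0)$ and $-W(S_1)$ intersect, output the pair of arcs containing $S_0$ and $S_1$.
2. Enter the arc of each $S_0$ once for every critical value in $W(S_0)$, with that value as key. Enter the arc of each $S_1$ once for every critical value in $-W(S_1)$, and once with key $-\operatorname{lo}(S_1)$. Apply Lemma 10.

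By Lemma 13, the windows of one diagram have disjoint interiors. So step 1 produces $O(k)$ pairs. Each window has at most two endpoints, and each critical value is interior to at most one interval of each family. So step 2 creates $O(k)$ entries. A trial takes $\tilde O(k)$ time.

### 4.4 When opposite paths are disjoint

Let $e,f$ be a free pair with $P_{00}\cap P_{11}=P_{01}\cap P_{10}=\emptyset$. We show that, with high probability, some trial finds it from at least one side.

Disjointness implies that no $P_{ij}$ uses $e$, and that $f$ belongs to neither $T_{a_0}$ nor $T_{a_1}$. By (U), $P_{i0}\cap P_{i1}$ is a common prefix ending at a vertex $a_i^*$. Likewise $P_{0j}\cap P_{1j}$ is a common suffix starting at a vertex $b_j^*$. On $P_{ij}$, the vertex $a_i^*$ strictly precedes $b_j^*$, since otherwise $P_{i,1-j}$ and $P_{1-i,j}$ would meet.

Consequently $e$, $f$ and the four paths form a subdivision of $K_4$ with branch vertices $a_0^*,a_1^*,b_0^*,b_1^*$. Its four faces are:

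* $A_i$, for $i=0,1$, bounded by the fundamental cycle of $f$ in $T_{a_i}$;
* $B_j$, for $j=0,1$, bounded by $e$, $P(a_0,b_j^*)$ and $P(a_1,b_j^*)$.

Exchanging $e$ and $f$ exchanges the $A$'s with the $B$'s and preserves the marked corners.

By Lemma 7, $s_{ij}$ lies strictly between $a_i^*$ and $b_j^*$, on the path separating $A_i$ from $B_j$. So each of the four faces contains a marked corner. Choose a face with the fewest, say $\mu\ge1$. Exchanging $e,f$ and renaming $b_0,b_1$ if necessary, we may assume this face is $B_1$. By (N), $\Delta(b_0)\ne\Delta(b_1)$. Orient $e$ so that
$$\Delta(b_0)<\Delta(b_1)=:\theta^*.$$

Consider the trials for $(e,R(f))$ with $\varphi\subseteq B_1$ and $1/(4\mu)<2^{-j}\le1/(2\mu)$. Call such a trial *good* if $Z$ misses $B_1$ and meets both $A_0$ and $A_1$. These three events are independent, so a trial is good with probability at least
$$\tfrac12\bigl(1-e^{-1/4}\bigr)^2>\tfrac1{50}.$$

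**Lemma 14.** A good trial outputs the pair of arcs containing $f$.

*Proof.* Let $S_i$ be the strand of $V_{a_i}$ containing $f$. It exists by Lemma 7 and because $f\notin T_{a_i}$. It is active by (T2), because $A_i$ contains a corner of $Z$ and does not contain $\varphi$. We claim that
$$h_i(z)\ge h_i(b_1)\quad\text{for every } z\in Z\text{ before the opening of }S_i.\tag{4}$$

Let $P$ be the shortest path from $a_i$ to the vertex of $z$, and suppose that $P$ avoids $P_{1-i,1}$. Let $v$ be the last common vertex of $P$ and $P_{i1}$. Then $v$ strictly precedes $b_1^*$.

Since $z$ precedes the dart $b_1b_0$ in $<_i$, the next dart of $P$ at $v$, or the corner $z$ itself, is listed before the outgoing edge of $P_{i1}$. It is listed after the incoming edge, or after $e$ if $v=a_i$. This angle at $v$ belongs to $B_1$. Indeed, at $a_i$ it does so by the choice of $\varphi$, and $B_1$ stays on the same side of its boundary path.

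After $v$, the path $P$ avoids both $P_{01}$ and $P_{11}$, and hence the boundary of $B_1$. So $z\in B_1$, which is impossible in a good trial. Therefore $P$ meets $P_{1-i,1}$ at some vertex $u$, and (Mon) gives $h_i(z)\ge h_i(u)\ge h_i(b_1)$. This proves (4).

Since $h_0(f)=\theta^*$, inequality (4) gives $\theta^*\in W(S_0)$. Let $\kappa$ be the largest critical value that is at most $\theta^*$. Then $\kappa\in W(S_0)$, so the arc of $S_0$ is entered with key $\kappa$. The arc of $S_1$ is entered with key
$$\lambda=-\operatorname{lo}(S_1)\ge-h_1(f)=\Delta(b_0).$$

If $\lambda\le\theta^*$, then $\lambda\le\kappa$, because $\lambda$ is critical. Thus $\Delta(b_0)\le\lambda\le\kappa\le\Delta(b_1)$, and step 2 outputs the pair.

If $\lambda>\theta^*$, then
$$\operatorname{lo}(S_1)<-\theta^*<-\Delta(b_0)=h_1(f)\le\operatorname{hi}(S_1).$$
Together with (4) for $i=1$, this gives $\theta^*\in-W(S_1)$. If $\theta^*$ is critical, both arcs are entered with key $\theta^*$, and step 2 outputs the pair. Otherwise $\theta^*$ is interior to both $W(S_0)$ and $-W(S_1)$, and step 1 outputs it. ∎

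With a sufficiently large multiple of $\log n$ repetitions, a union bound shows that all $O(n^2)$ such pairs have a good trial with high probability. Lemmas 11 and 14 now prove Proposition 8. ∎

## 5. Proof of Theorem 1

There are $O(nr)$ pairs of real edges with the same home. Evaluate them directly by (B) and Lemma 2. From now on, $(e,f)$ ranges over ordered pairs of real darts with different homes.

**Boxes.** For each $e$ and $R\ne R(e)$, take the boxes of Lemma 6. Next remove duplicates from $\Lambda(e,R)$. For each remaining $(I,J)$, the real darts with home $R$ on edges of $I\cap J$ form at most four boxes, according to which site of $I$ is $s_{00}$ and which site of $J$ is $s_{10}$. Describe these boxes by the sectors $(I,s_{00})$ and $(J,s_{10})$, so that their frames are determined by $\sigma$. Keep those for which $(\sigma,\tau)$ is free.

The resulting $\tilde O(k)$ boxes of $(e,R)$ are disjoint. Call $(e,f)$ *listed* if $f$ lies in one of the boxes of $(e,R(f))$. By Lemma 6 and Proposition 8, at least one of $(e,f)$ and $(f,e)$ is listed. The total number of boxes is
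$$\tilde O\bigl(n\cdot\tfrac nr\cdot k\bigr)=\tilde O(n^2/\sqrt r).$$

**The diameter.** For each piece $R$ and each frame, apply Lemma 3. Take $X$ to be the boxes with that frame, each stored with its dart $e$, and $Y$ to be the real darts with home $R$. The hypotheses hold by (Box) and (3).

We obtain $\max D$ and the sum $\Sigma_1$ of $\Phi$ over all listed pairs, in time
$$\tilde O\bigl(n^2/\sqrt r+\tfrac nr\cdot k^4\cdot r\bigr)=\tilde O\bigl(n^2/\sqrt r+nr^2\bigr).$$
Since $D$ is symmetric, (1) gives the diameter. The segment in Lemma 2 gives a diametral pair of points.

**The mean distance.** Let $\Sigma_2$ be the sum of $\Phi(e,f)$ over ordered pairs for which both $(e,f)$ and $(f,e)$ are listed. By symmetry and inclusion–exclusion, the sum over all pairs with different homes is $2\Sigma_1-\Sigma_2$. We compute $\Sigma_2$ in two parts.

A pair that is not free is listed both ways exactly when it is merged at both $e$ and $f$. This property is constant on boxes. So these pairs are summed by repeating the computation above on the appropriate boxes of Lemma 6.

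For free pairs, group the boxes by $(R_1,R_2,\sigma,\tau)$. In one group:

* $X$ contains the free boxes of $(e,R_2)$ with $R(e)=R_1$ and matrices $(\sigma,\tau)$, each stored with $e$;
* $Y$ contains the free boxes of $(f,R_1)$ with $R(f)=R_2$ and matrices $(\tau^{\mathsf T},\sigma^{\mathsf T})$, each stored with $f$.

Call two records compatible if each one's dart lies in the other's box. A free pair listed both ways corresponds to exactly one compatible pair in exactly one group, and conversely. Within a group both frames are fixed. So by (Box) and (3), Lemma 3 applies. Each box is used once in an $X$ and once in a $Y$, so all groups together take $\tilde O(n^2/\sqrt r)$ time.

Each ordered pair of edges corresponds to four ordered pairs of darts. Dividing $2\Sigma_1-\Sigma_2$ by four, adding the pairs with a common home, and applying (1) gives the mean distance.

**Running time.** The tables and Lemma 4 cost $\tilde O(n^2/\sqrt r+nr)$. The preprocessing for (B) and (C) costs $\tilde O(n^{4/3}+nr)$. Diagrams, lists and boxes cost $\tilde O(k)$ per edge and piece, or $\tilde O(n^2/\sqrt r)$ in all. Including the evaluation, the total is
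$$\tilde O\bigl(n^{4/3}+n^2/\sqrt r+nr^2\bigr)=\tilde O(n^{9/5}).$$

The algorithm can fail only if (U), (N) or the covering property of Proposition 8 fails. Suitable constants make the total probability at most $n^{-c}$. Stopping at the time bound makes that bound hold in every run. ∎
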